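\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\home}{\mathsf{home}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\share}{\mathsf{share}}
\newcommand{\name}{\mathsf{name}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\NCA}{\mathsf{NCA}}

\title{Optimal Labeling Schemes for Vertex Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa(u,v)$ be the maximum number of internally disjoint paths between two vertices of an $n$-vertex undirected graph. We want to label the vertices so that $\min\{\kappa(u,v),k\}$ is a function of the labels of $u$ and $v$. For the easier task of testing whether $\kappa(u,v)\ge k$, the label size went from $O(2^k\log n)$ [SODA '02] through $O(k^2\log n)$ [ICALP '07] to $O(k\log n)$ [ISAAC '09]. For reporting the value, the known schemes use $O(k^2\log n)$ or $O(k\log^3 n)$ bits [IPL '12, STOC '22]. We show that $O(k\log n)$ bits suffice, so all $k$ thresholds together cost asymptotically as much as one. This is optimal for every $k\le n^{1-\eps}$. Taken together, the labels form an oracle of $O(kn)$ words with $O(\log\log n)$ query time, and this space is optimal in the same range.

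When the connectivity is not bounded, exact answers require labels of $\Omega(n)$ bits. We show that $O(\sqrt n\log n)$ bits give an $O(\log n)$-approximation, and that any $\alpha$-approximation requires $\Omega(\sqrt{n/\alpha})$ bits.
\end{abstract}

\section{Introduction}

A labeling scheme stores a graph in pieces, one binary string per vertex. A query about two vertices must be answered from their two strings, with no access to the graph, and the main measure of quality is the length of the longest string. Since the work of Kannan, Naor, and Rudich~\cite{KNR}, the right length has been determined for a number of basic queries, including adjacency in general graphs~\cite{AKTZ}, and adjacency~\cite{ADK}, distance~\cite{FGNW}, and routing~\cite{Li} in trees. Our subject is the \emph{vertex connectivity} $\kappa(u,v)$: the maximum number of internally vertex-disjoint paths between $u$ and $v$.

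\paragraph{Labeling schemes for connectivity.}
Connectivity labels were introduced by Katz, Katz, Korman, and Peleg~\cite{KKKP}. Edge connectivities are captured by a single weighted tree~\cite{GH}, which leads to labels of $O(\log^2 n)$ bits. Vertex connectivities have no such representation, and the label size depends on an upper limit $k$ on the values of interest.

There are two versions of the problem. In the \emph{threshold} version we only decide whether $\kappa(u,v)\ge k$. Katz et al.\ solved it with $O(2^k\log n)$ bits and proved a lower bound of $\Omega(k\log n)$ for polylogarithmic $k$. Korman~\cite{Korman} lowered the upper bound to $O(k^2\log n)$, and Hsu and Lu~\cite{HL} to $O(k\log n)$.

In the \emph{$k$-bounded} version we must report
\[
\kappa_k(u,v)=\min\{\kappa(u,v),k\}.
\]
Concatenating $k$ threshold labels takes $O(k^2\log n)$ bits. Izsak and Nutov~\cite{IN} obtained $O(k\log^3 n)$ bits by using a sampling technique of Chuzhoy and Khanna~\cite{CK}. In their scheme each vertex takes part in $O(k\log n)$ weighted trees and stores a label for each. The tree labels of Korman and Kutten~\cite{KK} reduce this to $O(k\log^2 n\log k)$. Pettie, Saranurak, and Yin~\cite{PSY} refined the same approach into an oracle of $O(kn\log n)$ words with $O(\log n)$ query time. They also proved that every oracle needs $\Omega(kn)$ bits, which determines the space up to polylogarithmic factors.

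To our knowledge, it has remained open whether reporting the value is asymptotically more expensive than testing one threshold. In Section~\ref{sec:exact} we show that it is not.

\begin{theorem}\label{thm:main}
There is a $k$-bounded connectivity labeling scheme for $n$-vertex graphs with labels of $O(k\log n)$ bits and $O(\log\log n)$ query time.
\end{theorem}

In particular, there is an oracle of $O(kn)$ words. We make no attempt to match the fast preprocessing of~\cite{PSY}. The lower bound of Katz et al.\ already shows that Theorem~\ref{thm:main} is tight for small $k$. An elementary example covers larger $k$, and oracles as well.

\begin{theorem}\label{thm:lower}
Let $2\le k\le n/4$. Any data structure that decides whether $\kappa(u,v)\ge k$ needs $\Omega(kn\log(n/k))$ bits. Any labeling scheme for this task needs labels of $\Omega(k\log(n/k))$ bits.
\end{theorem}

Hence, for any fixed $\eps>0$ and $2\le k\le n^{1-\eps}$, the optimal label size is $\Theta(k\log n)$ bits and the optimal oracle size is $\Theta(kn\log n)$ bits. For $k=n^{1-o(1)}$ a factor of at most $O(\log n)$ remains between the bounds.

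\paragraph{Distributing bits between labels.}
Our starting point is the idea behind the optimal distance labels for trees of Freedman, Gawrychowski, Nicholson, and Weimann~\cite{FGNW}. Earlier schemes let each node describe its whole path to the root. Freedman et al.\ observed that a piece of this description is needed only against certain other nodes, so it can be moved into \emph{their} labels. A piece stays in place when it belongs to a \emph{thin} subtree, because the drop in subtree size leaves enough slack to pay for it. Pieces that belong to \emph{fat} subtrees are partly moved.

We apply this idea to a tree of depth at most $k$ whose nodes are highly connected sets of vertices. Each vertex $u$ gets a \emph{home} in the tree, and a query reduces to finding how far down the path to the home of $u$ the other vertex $v$ is still present. Sibling sets overlap, so every node on this path may have $\Theta(k)$ \emph{guests} from other branches. The label of $u$ has no room for $k^2$ guests. The label of $v$ has no room for all branches that $v$ visits.

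To divide the work, we let every vertex split one unit of mass among the branches that contain it. It stores the branches where its share is at least $1/k$, and there are at most $k$ of these. If its share on the path of $u$ drops to $q<1/k$, then $u$ stores the answer, and we show how to do so in $O(\log(1/q))$ bits. A slack lemma shows that these costs telescope to $O(k\log n)$. A simpler trade-off of this kind, in which a node stores the ports of its largest children, is used in tree routing~\cite{FG,TZ}.

\paragraph{Labeling schemes for approximate connectivity.}
With no limit on the connectivity, Theorem~\ref{thm:lower} forces labels of $\Omega(n)$ bits. An \emph{$\alpha$-approximate} scheme may return any number between $\kappa(u,v)$ and $\alpha\cdot\kappa(u,v)$. In Section~\ref{sec:approx} we show that a logarithmic error brings the label size down to $\sqrt n$, up to polylogarithmic factors.

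\begin{theorem}\label{thm:approx}
There is an $O(\log n)$-approximate connectivity labeling scheme with labels of $O(\sqrt n\log n)$ bits. For $1\le\alpha\le n/4$, any $\alpha$-approximate scheme needs labels of $\Omega(\sqrt{n/\alpha})$ bits.
\end{theorem}

The upper bound uses Theorem~\ref{thm:main} for values below $\sqrt n$. For larger values we use a vertex expander hierarchy~\cite{LS,LPS} to express the connectivity approximately as the size of an intersection of two sets, which we then estimate by sampling.

The table below collects the bounds, all in bits.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
\bf Problem & \bf Upper bound & \bf Lower bound\\
\midrule
$k$-bounded labels & $O(k\log n)$ & $\Omega(k\log(n/k))$\\
$k$-bounded oracle & $O(kn\log n)$ & $\Omega(kn\log(n/k))$\\
$O(\log n)$-approximate labels & $O(\sqrt n\log n)$ & $\Omega(\sqrt{n/\log n})$\\
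\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple undirected graph with $n\ge 2$ vertices, queries concern distinct vertices, and logarithms are binary. An edge $uv$ counts as one of the paths between $u$ and $v$. Query times refer to a word RAM with $\Theta(\log n)$-bit words. In a rooted tree, the root has depth $0$, every node is its own ancestor, and $\NCA$ denotes the nearest common ancestor.

For Theorem~\ref{thm:main} we may assume that $2\le k\le n/2$. The case $k=1$ follows from $k=2$, and for $k>n/2$ each vertex can afford a table of all its answers.

\paragraph{Cuts.}
The following form of Menger's theorem is the only property of $\kappa$ that the exact scheme uses.

\begin{lemma}\label{lem:cut}
For distinct $u,v\in V$ there is a partition $(A,S,B)$ of $V$ with $u\in A$, $v\in B$ and $|S|\le\kappa(u,v)$, such that $\kappa(a,b)\le\kappa(u,v)$ for all $a\in A$ and $b\in B$.
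\end{lemma}

\begin{proof}
Let $G'$ be $G$ without the edge $uv$, and let $S$ be a smallest set of other vertices that separates $u$ from $v$ in $G'$. By Menger's theorem, $|S|=\kappa(u,v)-1$ if $uv\in E$, and $|S|=\kappa(u,v)$ otherwise. Let $A$ be the component of $u$ in $G'-S$, and let $B=V\setminus(A\cup S)$. Every path in $G$ from $a\in A$ to $b\in B$ has an internal vertex in $S$ or uses the edge $uv$. Internally disjoint paths share no edge, so at most one of them uses $uv$.
\end{proof}

\paragraph{Blocks.}
Let $0\le j\le k$. A set of vertices is \emph{$j$-cohesive} if $\kappa(u,v)\ge j$ for every two of its members. A \emph{$j$-block} is an inclusion-maximal $j$-cohesive set that has at least $2k$ vertices. Apart from the size requirement and the treatment of adjacent vertices, this is a standard notion; see~\cite{CDHS}. Blocks can overlap, but only a little.

\begin{lemma}\label{lem:overlap}
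If $B_1,\dots,B_r$ are distinct $j$-blocks and $r\ge1$, then
\[
\sum_{i=1}^r|B_i|-\Bigl|\bigcup_{i=1}^r B_i\Bigr|\le(k-1)(r-1).
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. By maximality, $B_1\cup B_2$ is not $j$-cohesive, so $\kappa(u,v)<j$ for some $u\in B_1$ and $v\in B_2$. Let $(A,S,B)$ be given by Lemma~\ref{lem:cut}. Then $|S|\le k-1$, and no $j$-block meets both $A$ and $B$. Divide the blocks into those that meet $A$ and those that do not. The first group contains $B_1$ and the second contains $B_2$. The unions of the two groups intersect only within $S$. Adding $|S|$ to the inductive bounds for the two groups gives the claim.
\end{proof}

Taking $r=2$, two distinct $j$-blocks share fewer than $k$ vertices. Thus every $j$-cohesive set with at least $2k$ vertices lies in exactly one $j$-block. Taking all $r$ of the $j$-blocks, we get $2kr-n\le kr$, so $r\le n/k$.

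\paragraph{The block tree.}
The nodes of the \emph{block tree} $\T$ at depth $j$ are the $j$-blocks, for $j=0,\dots,k$. The root is $V$, and the parent of a $j$-block is the unique $(j-1)$-block that contains it. A set that is a block for several values of $j$ gives a separate node for each. There are at most $n$ nodes besides the root, so $\T$ has at most $n$ leaves. We speak of \emph{vertices} of $G$ and \emph{nodes} of $\T$.

For a node $y$ and a vertex $v$, let $\reach(y,v)$ be the depth of the lowest ancestor of $y$ that contains $v$. Since a node at depth $j$ is $j$-cohesive,
\begin{equation}\label{eq:sound}
\reach(y,v)\le\kappa_k(u,v)\qquad\text{for all }u\in y\setminus\{v\}.
\end{equation}

\paragraph{Guests and residents.}
A vertex may belong to several children of a node. We single out one of them.

\begin{lemma}\label{lem:guests}
The vertices of every non-root node can be divided into at most $2k$ \emph{guests} and the remaining \emph{residents}, so that a vertex that belongs to some child of a node $x$ is a resident of exactly one child of $x$.
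\end{lemma}

\begin{proof}
Consider any $r\ge1$ children of $x$, and call a vertex shared if it belongs to at least two of them. A vertex that belongs to $t\ge2$ of them contributes $t-1\ge t/2$ to the left side of Lemma~\ref{lem:overlap}. The numbers of shared vertices in these children therefore sum to at most $2kr$, and some child has at most $2k$.

Starting with all children of $x$, pick such a child, declare its shared vertices to be its guests, remove it, and repeat with the remaining children. A vertex is a resident precisely in the last removed child that contains it.
\end{proof}

The \emph{main path} of a vertex $v$ starts at the root of $\T$ and keeps moving to the child in which $v$ is a resident, until no child contains $v$.

\paragraph{Encoding sets.}
We use two classical static data structures.

\begin{lemma}[\cite{FKS,Willard}]\label{lem:sets}
Consider $t$ keys from $\{1,\dots,U\}$, where $2\le U\le n^{O(1)}$, each with an $O(\log U)$-bit value. They can be stored in $O((t+1)\log U)$ bits so that membership and value lookups take constant time. They can be stored in $O((t+1)\log n)$ bits so that predecessor and successor searches take $O(\log\log n)$ time.
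\end{lemma}

\section{Bounded Connectivity Labeling}\label{sec:exact}

Section~\ref{sec:homes} reduces a connectivity query to one evaluation of $\reach$. Section~\ref{sec:shares} decides which of the two labels is responsible for that evaluation. Sections~\ref{sec:labels} and~\ref{sec:time} complete the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\subsection{Homes}\label{sec:homes}

A vertex that lies in many branches of $\T$ cannot be described by a single node. However, in every set of vertices some member can be, if we only ask about the other members and allow a few errors. The proof splits the set along small cuts and counts the pieces, as in Mader's argument for the existence of highly connected subgraphs~\cite{Mader}.

\begin{lemma}\label{lem:home}
For every nonempty $W\subseteq V$ there are a vertex $u\in W$ and a node $y$ containing $u$ such that $\kappa_k(u,v)=\reach(y,v)$ for all but at most $16k$ vertices $v\in W\setminus\{u\}$.
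\end{lemma}

\begin{proof}
If $|W|<2k$, take any $u\in W$ and let $y$ be the root. So assume that $|W|\ge 2k$. For a set $X$ of at least two vertices, let $\lambda(X)$ be the minimum of $\kappa_k$ over pairs in $X$. We run the following recursive process, starting from $X=W$. It \emph{marks} some vertices and declares some pairs \emph{bad}. The first applicable rule is used.
\begin{enumerate}
\item[(a)] If $|X|<2k$, declare all pairs in $X$ bad and discard all vertices of $X$.
\item[(b)] If some $w\in X$ has at most $4k$ partners $w'\in X\setminus\{w\}$ with $\kappa_k(w,w')>\lambda(X)$, declare these pairs bad, discard $w$, and continue with $X\setminus\{w\}$.
\item[(c)] Otherwise $\lambda(X)<k$. Choose $a,b\in X$ with $\kappa(a,b)=\lambda(X)$, and let $(A,S,B)$ be their partition from Lemma~\ref{lem:cut}. Mark the vertices of $X\cap S$, and continue separately with $X\setminus B$ and $X\setminus A$.
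\end{enumerate}
Every new set is a proper subset of the previous one, so the process terminates.

\emph{Counting splits.} Let $s(X)$ be the number of applications of (c) in the process started from $X$. We claim that
\[
s(X)+1\le\max\Bigl\{1,\frac{|X|-k}{3k}\Bigr\}.
\]
For (a) this is trivial, and for (b) it follows by induction. In (c), the vertex $a$ has more than $4k$ partners with connectivity above $\lambda(X)$, and none of them is in $B$. Hence $|X\setminus B|>4k$, and likewise $|X\setminus A|>4k$. By induction and $|S|\le k$,
\[
s(X)+1\le\frac{|X\setminus B|-k}{3k}+\frac{|X\setminus A|-k}{3k}
=\frac{|X|+|X\cap S|-2k}{3k}\le\frac{|X|-k}{3k}.
\]

\emph{Choosing $u$.} There are thus at most $|W|/(3k)$ splits, and each marks and duplicates at most $k$ vertices. So at least $2|W|/3$ vertices are never marked, and at most $4|W|/3$ vertices are discarded, counted with multiplicity. At most $4k$ pairs are declared bad per discarded vertex, for a total of at most $16k|W|/3$. By averaging, some unmarked vertex $u$ is in at most $16k$ bad pairs.

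\emph{Choosing $y$.} Since $u$ is never duplicated, the sets of the process that contain $u$ form a chain starting with $W$. Let $X^*$ be the last set of the chain with at least $2k$ vertices, and let $y$ be the $\lambda(X^*)$-block containing $X^*$.

Take $v\in W\setminus\{u\}$ such that $\{u,v\}$ is not bad, and let $X$ be the last set of the chain that contains $v$. Rule (a) was not applied to $X$, so $|X|\ge2k$ and $X^*\subseteq X$. No set produced from $X$ contains both $u$ and $v$. If (b) was applied, then $w$ is $u$ or $v$, and $\kappa_k(u,v)\le\lambda(X)$ because the pair is not bad. If (c) was applied, then one of $u,v$ is in $A$ and the other in $B$, and the same inequality follows from Lemma~\ref{lem:cut}. In both cases $\kappa_k(u,v)=\lambda(X)$.

Put $j=\lambda(X)\le\lambda(X^*)$. The $j$-block containing $X$ and the ancestor of $y$ at depth $j$ both contain $X^*$, so they coincide. This ancestor therefore contains $v$, and $\reach(y,v)\ge j$. Equality follows from~\eqref{eq:sound}.
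\end{proof}

We now eliminate the vertices one at a time, as in adjacency labeling of sparse graphs~\cite{KNR}. Start with $W=V$. Apply Lemma~\ref{lem:home}, set $\home(u)=y$, let $L(u)$ be the set of at most $16k$ exceptions, and delete $u$ from $W$. Let $\id(u)$ be the time at which $u$ is deleted. Then
\begin{equation}\label{eq:home}
\kappa_k(u,v)=\reach(\home(u),v)\qquad\text{whenever }\id(u)<\id(v)\text{ and }v\notin L(u).
\end{equation}
The home of $u$ need not lie on the main path of $u$. The home is used when $u$ is the earlier vertex of a query, and the main path when it is the later one.

\subsection{Shares}\label{sec:shares}

Let $m(x)$ be the number of leaves of $\T$ in the subtree of $x$. For a child $y$ of $x$, let $p(y)=m(y)/m(x)$. For every $v\in y$ define
\[
f(v,y)=
\begin{cases}
p(y)&\text{if $v$ is a guest of $y$,}\\[2pt]
1-\sum_{y'}p(y')&\text{if $v$ is a resident of $y$,}
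\end{cases}
\]
where $y'$ ranges over the siblings of $y$ in which $v$ is a guest. The values of $p$ on the children of $x$ sum to $1$, so $p(y)\le f(v,y)\le1$. By Lemma~\ref{lem:guests}, if $v$ belongs to some child of $x$, then the values $f(v,y)$ on the children containing $v$ sum to $1$.

For a node $z$ containing $v$, let $\share(v,z)$ be the product of $f(v,y)$ over all non-root ancestors $y$ of $z$. The share of $v$ is $1$ at the root and never increases on the way down. Its shares on any antichain of $\T$ sum to at most $1$.

Let $K(v)$ consist of the main path of $v$ together with all nodes $z\ni v$ with $\share(v,z)\ge1/k$. This is the part of $\T$ that the label of $v$ will describe.

\begin{lemma}[Fat Lemma]\label{lem:fat}
$K(v)$ is a subtree of $\T$ that contains the root and has at most $k+1$ leaves. All of its nodes contain $v$.
\end{lemma}

\begin{proof}
Both parts of $K(v)$ consist of nodes containing $v$ and are closed under taking ancestors. All leaves, except possibly the end of the main path, have share at least $1/k$. They form an antichain, so there are at most $k$ of them.
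\end{proof}

When we step from a node to its child, arbitrarily many vertices can lose part of their share. The next lemma says that the total loss is paid for by the drop in subtree size.

\begin{lemma}[Slack Lemma]\label{lem:slack}
For every non-root node $y$,
\[
\sum_{v\in y}\log\frac1{f(v,y)}\le4k\log\frac1{p(y)}.
\]
\end{lemma}

\begin{proof}
Write $p=p(y)$. If $p=1$, every term is zero, so let $p<1$. The guests contribute at most $2k\log(1/p)$.

For a resident $v$, put $t_v=1-f(v,y)\in[0,1-p]$. Every sibling $y'$ of $y$ has at most $2k$ guests, so
\[
\sum_v t_v\le2k\sum_{y'}p(y')=2k(1-p).
\]
The function $g(t)=\log\frac1{1-t}$ is convex and $g(0)=0$. Therefore
\[
g(t_v)\le\frac{t_v}{1-p}\,g(1-p)=\frac{t_v}{1-p}\log\frac1p.
\]
Summing over $v$, the residents also contribute at most $2k\log(1/p)$.
\end{proof}

Fix a vertex $u$, and let $y_0,\dots,y_d$ be the path from the root to $\home(u)$. For a vertex $v$, let $z_v$ be the last node of this path that contains $v$. Its depth is the value $\reach(\home(u),v)$ that we need.

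We call $v$ \emph{fat for $u$} if $z_v\in K(v)$, and \emph{thin for $u$} otherwise. If $v$ is fat, then $z_v$ is the lowest ancestor of $\home(u)$ in $K(v)$, because all nodes of $K(v)$ contain $v$. In that case $u$ needs to store nothing about $v$.

Let $j(v)$ be the largest $j$ such that $y_j$ lies on the main path of $v$.

\begin{lemma}[Thin Lemma]\label{lem:thin}
If $v$ is thin for $u$, then $j(v)<d$ and $v$ is a guest of $y_{j(v)+1}$. Moreover,
\[
\sum_{v\text{ thin for }u}\log\frac{k}{p(y_{j(v)+1})}\le8k\log n.
\]
\end{lemma}

\begin{proof}
Let $v$ be thin. The node $z_v$ is not on the main path of $v$, so it lies strictly below $y_{j(v)}$. Hence $y_{j(v)+1}$ exists and contains $v$. The main path does not enter it, so $v$ is a guest there.

It follows that $\share(v,z_v)\le p(y_{j(v)+1})$. Also $\share(v,z_v)<1/k$, since $z_v\notin K(v)$. Together these give
\[
\log\frac{k}{p(y_{j(v)+1})}\le2\log\frac1{\share(v,z_v)}.
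\]
Finally, we exchange the order of summation and apply Lemma~\ref{lem:slack}:
\[
\sum_{v\in V}\log\frac1{\share(v,z_v)}
=\sum_{i=1}^d\sum_{v\in y_i}\log\frac1{f(v,y_i)}
\le4k\sum_{i=1}^d\log\frac{m(y_{i-1})}{m(y_i)}\le4k\log n.
\]
All terms on the left are nonnegative, so the lemma follows.
\end{proof}

\subsection{Completing the Proof of the Label Size}\label{sec:labels}

Lemma~\ref{lem:thin} allows $u$ to have $\Theta(k\log n/\log k)$ thin vertices, which is too many to list by their identifiers. We give them shorter, local names.

For a node $x$, sort its children by nonincreasing $p$. Go through their guests, child by child, and number the vertices $1,2,\dots$ in order of first appearance. Let $\name_x(v)$ be the number of $v$, or $0$ if $v$ is not a guest of any child of $x$. If $y$ is the $i$-th child in this order, then $i\cdot p(y)\le1$. Consequently,
\begin{equation}\label{eq:name}
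1\le\name_x(v)\le2ki\le2k/p(y)\qquad\text{for every guest $v$ of $y$.}
\end{equation}

\paragraph{The labels.}
With the notation of the previous subsection, the label of $u$ has five parts:
\begin{enumerate}
\item $\id(u)$, and a dictionary that maps $\id(v)$ to $\kappa_k(u,v)$ for every $v\in L(u)$;
\item the intervals of preorder numbers of the subtrees of $\T$ rooted at $y_0,\dots,y_d$;
\item dictionaries $D_0(u),\dots,D_{d-1}(u)$, where $D_j(u)$ maps $\name_{y_j}(v)$ to $\reach(\home(u),v)$ for every $v$ that is thin for $u$ and has $j(v)=j$;
\item the preorder numbers of the leaves of $K(u)$;
\item the preorder number of the last node on the main path of $u$, and an array, indexed by depth, of the values $\name_x(u)$ for the nodes $x$ on that path.
\end{enumerate}
A header gives the position and field width of every part and every dictionary.

The tree has depth at most $k$. So the header and parts 1, 2, 4 and 5 each consist of $O(k)$ numbers of $O(\log n)$ bits, where for part 4 we use Lemma~\ref{lem:fat}. In part 3, the keys of $D_j(u)$ are at most $2k/p(y_{j+1})$ by Lemma~\ref{lem:thin} and~\eqref{eq:name}, and the values are at most $k$. By Lemma~\ref{lem:sets} and $k\ge2$, this dictionary takes $O(\log n)$ bits plus $O(\log(k/p(y_{j+1})))$ bits per entry. Lemma~\ref{lem:thin} bounds the total over all $j$ by $O(k\log n)$.

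\paragraph{The decoder.}
Given two labels, call the vertices $u$ and $v$ so that $\id(u)<\id(v)$. Part 2 of the label of $u$ determines the depth of $\NCA(\home(u),z)$ from the preorder number of any node $z$: it is the index of the last interval containing that number.
\begin{enumerate}
\item If $v\in L(u)$, return the stored value.
\item Compute $j=j(v)$ as the depth of the nearest common ancestor of $\home(u)$ and the last node on the main path of $v$. Read $\name_{y_j}(v)$ from position $j$ of the array of $v$. If $j<d$ and this name is a key of $D_j(u)$, return its value.
\item Otherwise, return the maximum depth of $\NCA(\home(u),z)$ over the leaves $z$ of $K(v)$.
\end{enumerate}
If step 1 does not apply, then by~\eqref{eq:home} we must return $\reach(\home(u),v)$. If $v$ is thin for $u$, step 2 does so. If $v$ is fat for $u$, step 2 finds nothing, because $0$ is not a key and distinct vertices never have the same positive name at $y_j$. Step 3 then returns the depth of the lowest ancestor of $\home(u)$ in $K(v)$, and this ancestor is $z_v$.

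\subsection{Query Time Analysis}\label{sec:time}

Dictionary lookups and array accesses take constant time. Two operations remain.

The first is computing the depth of $\NCA(\home(u),z)$. The endpoints of the intervals in part 2 cut the preorder numbers into $O(k)$ ranges, and this depth is constant on each. We store the left ends of the ranges, with their depths, in a predecessor structure.

The second is the maximum in step 3. Every interval in part 2 contains the preorder number of $\home(u)$. If such an interval contains the number of some leaf of $K(v)$, then it contains the closest such number on one of the two sides of $\home(u)$, with equality allowed. It is therefore enough to try two leaves, which we find by storing part 4 in a predecessor and successor structure.

By Lemma~\ref{lem:sets}, these structures take $O(k\log n)$ bits. A query makes a constant number of searches, each in $O(\log\log n)$ time. This proves Theorem~\ref{thm:main}.

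\subsection{Lower Bound}\label{sec:lower}

We turn to Theorem~\ref{thm:lower}. Take a clique $Q$ with $\lceil n/2\rceil$ vertices, and $t=\lfloor n/4\rfloor$ disjoint edges $u_iu_i'$ outside it. For each $i$, choose a set $S_i\subseteq Q$ of size $k-1$, and join both $u_i$ and $u_i'$ to all of $S_i$. Add an isolated vertex if needed to reach $n$ vertices.

Let $v\in Q$. If $v\notin S_i$, then $S_i$ separates $u_i$ from $v$, so $\kappa(u_i,v)\le k-1$. If $v\in S_i$, there are $k$ internally disjoint paths: the edge $u_iv$, the path through $u_i'$, and one path through each of the other $k-2$ vertices of $S_i$.

The answers to threshold queries thus determine all the sets $S_i$. Since $2\le k\le n/4$, the logarithm of the number of choices is
\[
t\log\binom{\lceil n/2\rceil}{k-1}\ge t(k-1)\log\frac{n}{2k}=\Omega(kn\log(n/k)).
\]
This is the bound for data structures. Labels of at most $\ell$ bits can be assigned to the $n$ vertices in fewer than $2^{(\ell+1)n}$ ways, and the bound for labels follows.

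\section{Approximate Connectivity Labeling}\label{sec:approx}

The two halves of Theorem~\ref{thm:approx} are proved separately.

\subsection{Lower Bound}

Let $r=\lfloor\sqrt{n/(4\alpha)}\rfloor$, and let $M$ be any $r\times r$ Boolean matrix. Take vertices $a_1,\dots,a_r$ and $b_1,\dots,b_r$, and disjoint sets $H_1,\dots,H_r$ of $\lceil\alpha r\rceil$ further vertices each. Join $b_j$ to all of $H_j$, and join $a_i$ to all of $H_j$ if $M_{ij}=1$. This uses at most $4\alpha r^2\le n$ vertices, and we pad with isolated ones.

If $M_{ij}=1$, then $\kappa(a_i,b_j)\ge\alpha r$. If $M_{ij}=0$, then every path from $b_j$ to $a_i$ passes through some $a_{i'}$ with $i'\ne i$. In that case $\kappa(a_i,b_j)\le r-1$, and an $\alpha$-approximate answer is less than $\alpha r$. So $2r$ labels determine all $r^2$ bits of $M$, and for some $M$ one of them has $\Omega(r)$ bits.

\subsection{Upper Bound}

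For $C,P,Q\subseteq V$, let $\link_C(P,Q)$ be the maximum number of pairwise vertex-disjoint paths from $P\cap C$ to $Q\cap C$ in $G[C]$. Paths with a single vertex are allowed. By Menger's theorem, this is also the minimum size of a vertex set that meets all such paths. Writing $N(u)$ for the set of neighbors of $u$, we have
\begin{equation}\label{eq:link}
\kappa(u,v)\le\link_V(N(u),N(v))\le\kappa(u,v)+2.
\end{equation}
For the first inequality, remove the endpoints from each of the $\kappa(u,v)$ paths, except from the edge $uv$, which is itself a path between $N(u)$ and $N(v)$. For the second, drop the at most two paths that contain $u$ or $v$, and extend the others to $u$ and $v$.

\paragraph{Clusters.}
The clusters of level $0$ are the components of $G$. For a cluster $C$, let $X_C\subseteq C$ be a smallest set such that every component of $G[C\setminus X_C]$ has at most $|C|/2$ vertices. These components are clusters of the next level. There are at most $\log n+1$ levels, the clusters of one level are disjoint, and the sets $X_C$ partition $V$. This is a vertex expander hierarchy, and the exchange argument in the next lemma follows Long, Pettie, and Saranurak~\cite{LPS}.

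\begin{lemma}\label{lem:linked}
For every cluster $C$ and all $P,Q\subseteq V$,
\[
\min\{\link_C(P,X_C),\link_C(Q,X_C)\}\le2\,\link_C(P,Q).
\]
\end{lemma}

\begin{proof}
By Menger's theorem, $C$ has a partition $(A,S,B)$ with $|S|=\link_C(P,Q)$, with no edge between $A$ and $B$, and with $P\cap B=Q\cap A=\emptyset$. By symmetry, assume that $|A|\le|C|/2$.

Delete $S\cup(X_C\cap B)$ from $G[C]$. Each remaining component lies in $A$ or in a component of $G[C\setminus X_C]$, so it has at most $|C|/2$ vertices. As $X_C$ is a smallest set with this property, $|X_C\cap A|\le|S|$. Every path from $P\cap C$ to $X_C$ in $G[C]$ meets $S$ or ends in $X_C\cap A$. Hence $\link_C(P,X_C)\le2|S|$.
\end{proof}

Fix an order on every set $X_C$. For a vertex $u$, let $Z_u\subseteq V$ consist of the first $\link_C(N(u),X_C)$ vertices of $X_C$, for every cluster $C$.

\begin{lemma}\label{lem:intersection}
If $\kappa(u,v)\ge2$, then $\kappa(u,v)\le|Z_u\cap Z_v|\le4(\log n+1)\,\kappa(u,v)$.
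\end{lemma}

\begin{proof}
By construction,
\[
|Z_u\cap Z_v|=\sum_C\min\{\link_C(N(u),X_C),\link_C(N(v),X_C)\}.
\]
Let $\ell=\link_V(N(u),N(v))$. By~\eqref{eq:link}, $\kappa(u,v)\le\ell\le2\kappa(u,v)$.

Take $\ell$ disjoint paths from $N(u)$ to $N(v)$, and assign each to the deepest cluster $C$ that contains it. The path meets $X_C$, as otherwise it would lie in a deeper cluster. So the number of paths assigned to $C$ is at most the term of $C$ in the sum, and the sum is at least $\ell$.

Conversely, by Lemma~\ref{lem:linked} the term of $C$ is at most $2\,\link_C(N(u),N(v))$. The clusters of one level are disjoint, so their terms add up to at most $2\ell$. Summing over the levels gives the upper bound.
\end{proof}

\paragraph{The labels.}
Set $k=\lceil\sqrt n\rceil$ and $q=\min\{1,48\ln n/k\}$. Include every vertex in a set $R$ independently with probability $q$. We want $|R|\le2qn$, and
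\begin{equation}\label{eq:sample}
\tfrac12q\,|Z_u\cap Z_v|\le|Z_u\cap Z_v\cap R|\le\tfrac32q\,|Z_u\cap Z_v|
\end{equation}
for all pairs with $|Z_u\cap Z_v|\ge k$. For $q=1$ both conditions hold. Otherwise, the Chernoff bound shows that one pair violates~\eqref{eq:sample} with probability at most $2e^{-qk/12}=2n^{-4}$, so some pair does with probability at most $1/4$. By Markov's inequality, $|R|>2qn$ has probability at most $1/2$. A suitable $R$ therefore exists, and we fix it.

The label of $u$ consists of $n$, its label from Theorem~\ref{thm:main} for this $k$, and the characteristic vector of $Z_u\cap R$ as a subset of $R$. Its length is $O(k\log n+qn)=O(\sqrt n\log n)$.

The decoder first computes $\kappa_k(u,v)$. If this is less than $k$, it is the exact answer. Otherwise Lemma~\ref{lem:intersection} applies and gives $|Z_u\cap Z_v|\ge k$, and the decoder returns $2|Z_u\cap Z_v\cap R|/q$. By~\eqref{eq:sample} and Lemma~\ref{lem:intersection}, this number lies between $\kappa(u,v)$ and $12(\log n+1)\,\kappa(u,v)$. Theorem~\ref{thm:approx} follows.

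\end{document}
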